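# Zero slope in the local fluctuation relation for a two dimensional shear flow model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonetto and Lebowitz simulated the momentum and heat flux across the middle line of a boundary driven system of hard disks. With stochastic walls, the flux through part of the line seemed to obey a Gallavotti–Cohen (GC) relation with a modified positive slope. We prove that the asymptotic slope is zero for every proper segment, all wall parameters, and any number $N\ge2$ of disks below an explicit density. Every value of the partial flux of order $t$, of either sign, has probability at least $\exp(-Kt^{2/3})$ for momentum and $\exp(-Kt^{1/2})$ for heat. In physical time this holds for every initial law of full support, including one for which the total flux obeys the GC relation exactly. In the discrete time of the simulations it holds in any stationary state of full support with finite mean flux. For deterministic walls we prove that the total momentum flux is bounded below, which rules out any finite slope.

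## 1. Introduction

The fluctuation relation [1,2] and its stochastic versions [3–5] compare the probabilities of opposite values of the entropy production. Reversals of a total flux are too rare to be seen in a large system, so one would like a similar relation for the flux through part of a surface.

Bonetto and Lebowitz [6] examined this question for hard disks in a periodic channel. They measured the normalized logarithmic ratio $\xi^l_\tau(p)$, defined in (2.3) below, for the flux through a fraction $l$ of the middle line. With Maxwellian walls their data agreed with the GC relation at $l=1$. For $l<1$ the data suggested
$$\lim_{\tau\to\infty}\xi^l_\tau(p)=C_l\,p \tag{1.1}$$
with a positive slope $C_l$, for which they had no explanation. With the deterministic walls of Chernov and Lebowitz [7], the slope for the total flux kept growing with $\tau$.

Local relations have been proved for coupled map lattices and reaction–diffusion processes [5,8,9]. For fluids they have been proposed, with and without a corrected slope, and tested numerically [10,11]. For finite Markov chains a weaker statement survives: a current $J_t$ of nonzero mean has an effective affinity $a^*\neq0$ such that $t^{-1}\ln\langle e^{-a^*J_t}\rangle\to0$ [12,13].

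The work closest to ours is that of Bodineau, Derrida and Lebowitz [14]. They showed that vortices at the ends of a slit make the hydrodynamic rate function of a partial current vanish. Qi [15] has proved corresponding bounds for the exclusion process. There the rate function vanishes only in the limit of infinite size. At fixed size, Lefevere, Mariani and Zambotti [16] showed that slow particles between thermal walls make the rate function vanish between zero and the mean current. Reversed currents remain exponentially unlikely in their model.

Here we show that, for the interacting disks of [6] at fixed size, the rate function of a partial flux vanishes on the whole real line. Consequently $C_l=0$, and there is no effective affinity.

The mechanism involves two disks of speed of order $s$ which travel around the channel, one just above the middle line and one just below it. They collide almost head on and exchange momentum across the line with alternating signs. These exchanges cancel in the total flux, but $n$ of them can give a partial flux of order $ns$. Following this unstable orbit costs a factor $e^{-Kn}$ in probability, and producing the speed costs $e^{-Ks^2}$. With $n=t^{2/3}$ and $s=t^{1/3}$ we get a flux of order $t$ at subexponential cost.

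The idea that one short excursion can produce anomalous large deviations is known from other settings [17]. Our use of slow particles follows [16]. The main task is to show that the walls can bring the other disks to rest and place the pair on this orbit.

## 2. Description of the model

There are $N$ disks of unit mass and diameter $d$, which move freely and collide elastically. Their centers $q_i=(x_i,y_i)$ lie in $(\mathbb R/L\mathbb Z)\times[-M/2,M/2]$. We write $X=(q_i,v_i)$ and assume
$$L,M\ge5d,\qquad 2\le N\le 2+\frac{(L-5d)(M-2d)}{2d^2}. \tag{2.1}$$
This covers all the systems simulated in [6]. In large boxes it allows any area fraction below $\pi/8$.

**Deterministic.** A wall preserves the speed and replaces the angle $\varphi\in[0,\pi]$ of the velocity by $f(\varphi)\le\varphi$. The angle is measured from the positive $x$ direction at the upper wall and from the negative one at the lower wall. The reversible rule of [6,7] is
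$$f(\varphi)=\pi+b-\sqrt{(\pi+b)^2-\varphi(\varphi+2b)},\qquad b\ge0.$$
(The sign of $2b$ is misprinted in [6].) This function is convex and fixes $0$ and $\pi$, so $f(\varphi)\le\varphi$.

**Stochastic.** A disk reaching $y=\pm M/2$ is emitted with an independent inward velocity, whose density is proportional to
$$|v_y|e^{-h_\pm(v)},\qquad h_\pm(v)=\beta_\pm\left(\tfrac12|v|^2-u_\pm v_x\right).$$
Shear flow corresponds to $\beta_\pm=\beta$, $u_\pm=\pm u$, and heat flow to $u_\pm=0$. Our lower bounds hold for all $\beta_\pm>0$ and all $u_\pm$.

We write $\mathbb P_X$ or $\mathbb P_\mu$ for the law started from a point or a measure. Events up to time $t$ include only trajectories with finitely many collisions, all regular, up to that time. A useful initial law is
$$\rho(dX)\propto e^{-\mathcal H(X)}dX,\qquad \mathcal H(X)=\sum_i h_{\operatorname{sgn}y_i}(v_i). \tag{2.2}$$

As in [6], a *timing event* is one of the following.

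- A center crosses $y=0$. The transfer is $v_x$ for a downward crossing and $-v_x$ for an upward one. It is located at the crossing point.
- Two disks with centers on opposite sides of $y=0$ collide. The transfer is the $x$-momentum gained by the lower disk. It is located at the abscissa of the contact point.

Let $J^l_t$ be the sum of the transfers located in the window $[0,lL]$ during $(0,t]$. Let $\pi^l_\tau$ be the same sum over the first $\tau$ timing events, counted on the whole line. We omit $l$ when $l=1$. For any bin half-width $\Delta_\tau\ge1$ put
$$\Pi^l_\tau(p)=\mathbb P\big(|\pi^l_\tau-p\langle\pi^l_\tau\rangle|<\Delta_\tau\big),\qquad \xi^l_\tau(p)=\frac1{\langle\pi^l_\tau\rangle}\ln\frac{\Pi^l_\tau(p)}{\Pi^l_\tau(-p)}. \tag{2.3}$$

Relation (1.1) concerns a stationary state, whose existence is assumed in [6]. For our results on (2.3) with stochastic walls we assume the following.

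**(S)** The law $\mathbb P$ of the process is invariant under the shift by one timing event, with $\langle|\pi^l_1|\rangle<\infty$ and $\langle\pi^l_1\rangle\ne0$. Every nonempty open set is visited with positive probability.

The first sentence is what is needed to formulate (1.1). The second holds for an attracting stationary state seen from a timing event (its Palm version), by the next lemma.

**Lemma 1.** *Let $\nu$ be a stationary probability, and suppose that $\mathbb P_\rho(X_t\in A)\to\nu(A)$ for every Borel set $A$. Then $\nu$ charges every nonempty open set $U$.*

*Proof.* Suppose $\nu(U)=0$. Let $B$ be the set of $X$ such that $\mathbb P_X(X_k\in U)=0$ for all integers $k\ge0$. Then $\nu(B)=1$, so $\mathbb P_\rho(X_0\in U,\ X_k\in B)>0$ for some $k$.

Changing $\beta_\pm$ and $u_\pm$ does not change which events on a finite time interval are null. So this probability is also positive for equal walls at rest, started from their stationary Gibbs measure. These trajectories visit $U$ at only finitely many integer times, which contradicts Poincaré recurrence. ∎

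Below, $K$ and $c$ are positive constants that may change from line to line. They may depend on $l$ and on the parameters of the model.

## 3. Results for the shear flow

### 3.1. Stochastic case

Fix $0<l<1$.

**Theorem 1.** *There is a closed ball $G$ in the interior of phase space such that, for every $X\in G$:*

*(a) for all real $a$ and all $t\ge K(1+|a|)^{1/3}$,*
$$\mathbb P_X(|J^l_t-a|<1)\ge t^{-K}\exp(-K|a|^{2/3});$$

*(b) $\mathbb E_X\,e^{\lambda J^l_t}=\infty$ whenever $t\ge K$ and $|\lambda|t\ge K$.*

Since probabilities are at most 1, every initial law $\mu$ with $\mu(G)>0$ therefore satisfies, for each fixed $j$,
$$\frac1t\ln\frac{\mathbb P_\mu(|J^l_t-jt|<1)}{\mathbb P_\mu(|J^l_t+jt|<1)}=O(t^{-1/3}). \tag{3.1}$$
This applies to $\rho$, and to any $\nu$ as in Lemma 1.

**Theorem 2.** *Assume (S). For each $A>0$ there is $K_A$ such that, for all large $\tau$ and all $|a|\le A\tau$,*
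$$\mathbb P(|\pi^l_\tau-a|<1)\ge\exp(-K_A\tau^{2/3}).$$
*Hence $\xi^l_\tau(p)=O(\tau^{-1/3})$ uniformly for bounded $p$. The limit (1.1) exists and $C_l=0$.*

We first construct an orbit of two disks, and then estimate the probability of following it.

**The two disk orbit.** We use Sinai's reduction [18]. Away from the walls, $z=q_1-q_2$ moves as a billiard outside the circles of radius $d$ centered at the points $(kL,0)$, $k\in\mathbb Z$.

**Lemma 2.** *There is $z_0\in[d/\sqrt2,d]$ such that the orbit starting at $(z_0,M)$ with velocity $(0,-1)$ hits the circles centered at $(0,0)$ and $(L,0)$ alternately forever. Its angles of incidence are at most $\pi/3$. Its $k$-th collision is at height $d\sin\alpha_k$, where $c^k\le\alpha_k\le4^{1-k}$.*

*Proof.* For angles $\alpha_k\in[0,\pi/4]$, take the polygonal line with vertices $(d\cos\alpha_k,d\sin\alpha_k)$ for odd $k$ and $(L-d\cos\alpha_k,d\sin\alpha_k)$ for even $k$. Its $k$-th side descends at the angle $\omega_k$ given by
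$$\tan\omega_k=\frac{d(\sin\alpha_k-\sin\alpha_{k+1})}{L-d\cos\alpha_k-d\cos\alpha_{k+1}}.$$
Thus $\omega_k=g_k(\alpha_k-\alpha_{k+1})$, where $g_k=g(\alpha_k,\alpha_{k+1})$ and $g$ is continuous and positive on $[0,\pi/4]^2$. Since $L\ge5d$, we have $g\le1/3$.

The law of reflection is $\omega_{k-1}=\omega_k+2\alpha_k$, with $\omega_0=\pi/2$ for vertical entry. It can be rewritten as
$$\alpha_1=\frac{\pi/2+g_1\alpha_2}{2+g_1},\qquad \alpha_k=\frac{g_{k-1}\alpha_{k-1}+g_k\alpha_{k+1}}{2+g_{k-1}+g_k}\quad(k\ge2).$$
The right sides map $[0,\pi/4]^{\mathbb N}$ into itself, continuously in the product topology. The Schauder–Tychonoff theorem gives a fixed point.

At the fixed point $\alpha_1\ge3\pi/14$ and $\alpha_k\ge\frac38(\min g)\alpha_{k-1}$, which gives the lower bound. For $k\ge2$ we also have $\alpha_k\le\frac14\max(\alpha_{k-1},\alpha_{k+1})$. Hence $\sup_{j\ge k}\alpha_j\le\frac14\sup_{j\ge k-1}\alpha_j$, which gives the upper bound.

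The angle of incidence is $|\alpha_k+\omega_k|\le\pi/4+\pi/12=\pi/3$. By convexity, each side therefore meets the circles only at its ends. Take $z_0=d\cos\alpha_1$. ∎

Call this orbit $z(t)$, and let $t_k$ be its collision times. Then $t_1\le M$ and $t_{k+1}-t_k=L-2d+O(4^{-k})$. For any $x_0$ and $V$,
$$q_1(t)=(x_0+Vt,0)+\tfrac12z(t),\qquad q_2(t)=(x_0+Vt,0)-\tfrac12z(t) \tag{3.2}$$
is a motion of two disks which start from opposite walls. Disk 1 stays above the middle line and disk 2 stays below it, so every collision is a timing event. The $k$-th has transfer $\mu_k=(-1)^k+o(1)$ and location
$$r_k=x_0+Vt_k+(k-1)L/2\pmod L.$$
Let $w$ be the indicator of the window, and put $F_n=\sum_{k\le n}\mu_kw(r_k)$.

**Lemma 3.** *One can choose $0<V\le d/(2M)$ and $x_0$ so that $F_n/n$ has a nonzero limit and the $r_k$ stay a positive distance from the ends of the window.*

*Proof.* If $m$ is odd and both $ml$ and $(m+2)l$ are integers, then $l$ is an integer. So there are arbitrarily large odd $m$ with $ml\notin\mathbb Z$, that is, with Fourier coefficient $\hat w(m)\neq0$. Take one so large that $V=L/(m(L-2d))\le d/(2M)$. Then
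$$r_k=x_*+k\theta+o(1),\qquad \theta=L/2+L/m,$$
where $x_*-x_0$ does not depend on $x_0$.

We have $2m\theta\in L\mathbb Z$ and $e^{2\pi im\theta/L}=-1$. Hence
$$W(x)=\frac1{2m}\sum_{k=1}^{2m}(-1)^kw(x+k\theta)$$
satisfies $\hat W(m)=\hat w(m)\ne0$, and so $W\ne0$ on a set of positive measure.

Only countably many choices of $x_*$ place some $r_k$, or some $x_*+k\theta$, at an end of the window. Choose any other $x_*$ with $W(x_*)\neq0$. Then the distance condition holds and $F_n/n\to W(x_*)$. ∎

Multiplying all velocities by $s$ multiplies the flux by $s$. Reflecting (3.2) in the middle line reverses its sign.

**Following the orbit.** Put $t_0=0$ and $\bar t_n=(t_n+t_{n+1})/2$. Fix $n_0\ge1$ such that, for $n\ge n_0$, $F_n$ has constant sign and $cn\le|F_n|\le Kn$.

**Proposition.** *There are a closed ball $G$, a time $T_0\ge1$ and integers $k_+,k_-$ with the following property. Let $X\in G$, $\sigma=\pm$, $n\ge n_0$, $s>0$, $T\ge T_0$ and $t=T+\bar t_n/s$. With $\mathbb P_X$-probability at least*
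$$[T(s+s^{-1})]^{-K}e^{-K(n+s^2)}, \tag{3.3}$$
*exactly $n+k_\sigma$ timing events occur in $(0,t]$, and $\big|J^l_t-\sigma s|F_n|\big|<1/2$.*

*Proof.* In Steps 1–3 we prescribe a bounded number of emission velocities, depending on $X$, and so define a reference motion. In Steps 4 and 5 we allow small errors. An unobstructed flight from one wall to the other can be given any endpoint and any duration by choosing its velocity. We measure $x$ from $x_0$.

*Step 1: arrangement.* Let $Q=\lceil(L-5d)/(2d)\rceil$. Since $(2Q-1)d<L-4d$, there are abscissae with
$$\bar x_1>2d,\qquad \bar x_{i+1}-\bar x_i>2d,\qquad \bar x_Q+d<L-2d.$$
The set $3d/2<|y|<M/2$ contains at least $(M-3d)/d$ heights which are more than $d$ apart. By (2.1), disks $3,\dots,N$ can therefore be split into at most $Q$ groups. Each group consists of one *stopper* and a *column*, possibly empty, of disks at these heights.

The column of group $i$ will stay as close as we wish to $x=\bar x_i$, and its stopper as close as we wish to $x=\bar x_i+d$. The groups then keep a positive clearance from each other, and from any disk with $|x|\le d$.

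*Step 2: stopping a group.* Place points $c_j$ at the heights of the column on the parabola $x=\bar x_i-\eta y^2$, with $\eta>0$ small. Let $e_j$ be the unit normal at $c_j$ pointing to the right, and let $\ell_j$ be the line $(q-c_j)\cdot e_j=d$. By strict convexity, every point on or to the right of $\ell_j$ is more than $d$ away from all the column points, except for the single point $c_j+de_j$. Choose $x'$ near $\bar x_i+d$ and to the right of all the $\ell_j$ within the channel.

Suppose first that the column disks are at rest at the $c_j$. Start the stopper at the lower wall at $x'$. For each $j$ in turn, let it make four flights, each of duration $D$:

1. up to the upper wall at $x'$;
2. down to the lower end of $\ell_j$;
3. up along $\ell_j$;
4. down to the lower wall at $x'$.

At the end give it velocity zero. It grazes disk $j$ once, at a time $\tau_j$, and has no other contacts.

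Now let disk $j$ start near $c_j$, with a small *nonzero* velocity $v_j$ whose direction $\hat v_j$ is near $e_j$. Replace the third flight by the nearby flight of the same speed which is perpendicular to $v_j$ and passes through $q_j(\tau_j)+d\hat v_j$ at time $\tau_j$. The contact is now a collision with normal relative speed $|v_j|>0$. The normal components of the two velocities are exchanged, so disk $j$ is left exactly at rest. The stopper continues to the upper wall with its velocity changed by $v_j$.

Adjust the second and fourth flights to join this path. For a small enough perturbation, all the other clearances remain positive.

*Step 3: launching the pair.* Let $G$ be a sufficiently small closed ball around a state of the following kind. The columns are as in Step 2, and each stopper is about to hit the lower wall at its $x'$. Disks 1 and 2 are about to hit the walls at $(d,-M/2)$ and $(-d,M/2)$. On $G$ the $v_j$ are bounded away from zero, and the prescriptions of Step 2 depend continuously on $X$. Take $T_0$ larger than the duration of Step 2.

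If $\sigma F_n>0$, send disks 1 and 2, by one flight each, to $(z_0/2,M/2)$ and $(-z_0/2,-M/2)$, both arriving at time $T$. Up to an error which is small with $G$, $q_1-q_2$ follows the segment from $(2d,-M)$ to $(z_0,M)$. On the first three quarters of this segment the abscissa is at least $d/2+3z_0/4>d$. On the last quarter the ordinate is at least $M/2>d$. So the two disks do not meet. At time $T$, emit them along (3.2) with velocities multiplied by $s$.

If $\sigma F_n<0$, first send them to $(d,M/2)$ and $(-d,-M/2)$, arriving at time $T/2$. Then use the mirror image of the preceding motion.

Until their first collision the launched disks have $|x|\le d/2+VM\le d$. Afterwards they have $|y|\le d/2$. The other disks are at rest with $|x|>2d$ and $|y|>3d/2$, so the pair keeps a positive clearance from them.

Before the launch, each flight between the walls gives one timing event, and there are no others. Their number $k_\sigma$ depends only on $\sigma$. We choose $D$ (before choosing $G$) and $T_0$ so large that the absolute values of these transfers add up to less than $1/8$. Between times $T$ and $t$ there are $n$ more timing events, with partial flux $\sigma s|F_n|$.

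*Step 4: stability.* Put $R=T(s+s^{-1})\ge2$. Require each emission to lie within
$$\delta=R^{-K_1}e^{-K_1n}$$
of its prescribed value, where $K_1$ is a large constant. The constants in this step do not depend on $K_1$.

Each group undergoes a bounded number of nongrazing collisions, at distinct times, in a bounded time. Since $G$ is compact, it ends with position errors and speeds at most $K\delta$. Its disks then move by at most $K\delta t\le KnR\delta$.

The preliminary flights of disks 1 and 2 have vertical speeds of order $1/T$. They end with errors at most $KT^2\delta$ in time and $KT\delta$ in position. At time $T+\bar t_0/s$ the variables $(q_1,q_2,v_1/s,v_2/s)$ thus have error at most
$$K(T+sT^2+s^{-1})\delta\le KR^2\delta.$$

Rescale time by $s$ and consider the pieces of (3.2) between $\bar t_{k-1}$ and $\bar t_k$. Together with their limits they form a compact family. Each piece has no wall contact and exactly one collision, which is nongrazing and occurs at an interior time. The flow along a piece, the collision point and the transfer are therefore Lipschitz functions of the initial state. The Lipschitz constant $\Lambda\ge1$ and the radius of the neighborhood on which it is valid do not depend on $k$. By induction, the errors during the first $n$ pieces are at most $\zeta=K\Lambda^nR^2\delta$, provided $\zeta$ is below that radius.

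By Lemma 2, the reference centers stay at least $c^{\,n}$ from the middle line during these pieces. Choose $K_1$ so large that $\zeta<c^{\,n}$, and that $\zeta$, $ns\zeta$ and $nR\delta$ are smaller than a suitable fixed constant. Then no new collision or crossing occurs. Each of the $n$ collisions is still a timing event. By Lemma 3 it lies in the window exactly when the reference collision does. Their flux differs from $\sigma s|F_n|$ by at most $Kns\zeta<1/4$, and the preliminary events contribute less than $1/4$.

*Step 5: probability.* Let $\bar v$ lie in the closed inward half plane. The inward velocities within $\delta$ of $\bar v$ include a disk of radius $\delta/4$ on which $|v_y|\ge\delta/4$. Their probability is therefore at least $c\delta^3e^{-K|\bar v|^2}$. We have constrained a bounded number of independent emissions, each with $|\bar v|\le K(1+s)$. Multiplying these bounds gives (3.3). ∎

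**Proof of Theorem 1.** (a) Choose $a'$ with $|a'-a|\le1/2$ and $|a'|\ge1/2$. Take
$$\sigma=\operatorname{sgn}a',\qquad n=\max(n_0,\lceil|a'|^{2/3}\rceil),\qquad s=|a'|/|F_n|.$$
Then $c\sqrt n\le s\le K\sqrt n$ and $\bar t_n/s\le K\sqrt n$. The condition on $t$ gives $T=t-\bar t_n/s\in[T_0,t]$, and (3.3) is at least $t^{-K}e^{-Kn}$.

(b) Fix $t\ge2T_0$. Take $\sigma=\operatorname{sgn}\lambda$, $T=t/2$ and $s=2\bar t_n/t$, which is of order $n/t$. As $n\to\infty$, the Proposition gives
$$\ln\mathbb E_Xe^{\lambda J^l_t}\ge\frac{c|\lambda|n^2}{t}-\frac{Kn^2}{t^2}-O(n).$$
The right side diverges if $c|\lambda|t>K$. ∎

**Proof of Theorem 2.** We first show that, for large $n$,
$$\mathbb P_X(|\pi^l_n-a|<1)\ge e^{-Kn}\qquad\text{for all }X\in G,\ |a|\le n^{3/2}. \tag{3.4}$$
Choose $a'$ and $\sigma$ as above. Apply the Proposition with $T=T_0$, with $n-k_\sigma$ in place of $n$, and with $s=|a'|/|F_{n-k_\sigma}|$. Since $c/n\le s\le K\sqrt n$, this gives (3.4).

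Let $A_k$ be the event that the trajectory visits $G$ between timing events $k$ and $k+1$. By (S), its probability $q$ is positive and independent of $k$. Put $B=1+2\langle|\pi^l_1|\rangle/q$. Markov's inequality gives
$$\mathbb P\big(A_k\cap\{|\pi^l_k|\le B\tau\}\big)\ge q/2\qquad(k\le\tau).$$

Take $n=\lceil((A+B)\tau)^{2/3}\rceil$ and $k=\tau-n$, which is positive for large $\tau$. On the event above, $|a-\pi^l_k|\le n^{3/2}$. Apply the strong Markov property at the first visit to $G$ after event $k$, and use (3.4) with target $a-\pi^l_k$. This yields
$$\mathbb P(|\pi^l_\tau-a|<1)\ge\tfrac12q\,e^{-Kn}.$$
For bounded $p$ and a suitable $A$, both probabilities in (2.3) thus lie between $\exp(-K_A\tau^{2/3})$ and 1. Dividing their logarithmic ratio by $\tau\langle\pi^l_1\rangle$ completes the proof. ∎

### 3.2. Deterministic case

Here the kinetic energy $E$ is conserved, and condition (2.1) is not needed.

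**Theorem 3.** *On every trajectory, $J_t\ge-\sqrt{2NE}$ for all $t$. Hence, in every stationary state with $\langle\pi_1\rangle\neq0$ and for every $p>0$,*
$$\mathbb P\big(\pi_\tau\le-p\langle\pi_\tau\rangle\big)=0\qquad\text{once}\quad\tau>\frac{\sqrt{2NE}}{p\langle\pi_1\rangle}.$$
*The total momentum flux therefore satisfies no GC relation with a finite slope.*

*Proof.* Let $Y=\sum_i\operatorname{sgn}(y_i)\,v_{i,x}$. By Cauchy–Schwarz, $|Y|\le\sqrt{2NE}$. At a timing event, $Y$ decreases by twice the transfer. At a wall collision it increases by $|v|(\cos f(\varphi)-\cos\varphi)\ge0$. Otherwise it is constant. Thus
$$2J_t\ge Y(0)-Y(t)\ge-2\sqrt{2NE}.$$
In particular $\tau\langle\pi_1\rangle\ge-\sqrt{2NE}$ for all $\tau$, so a nonzero mean is positive. The second claim follows. ∎

## 4. Heat flow

We return to stochastic walls and let each timing event transfer kinetic energy instead of momentum. Write $\mathcal E^l_t$ and $\varepsilon^l_\tau$ for the analogues of $J^l_t$ and $\pi^l_\tau$. Read (2.3) and (S) accordingly.

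**Theorem 4.** *Let $0<l<1$. There is a closed ball $G$ such that, for $X\in G$ and $t\ge K(1+|a|)^{1/4}$,*
$$\mathbb P_X(|\mathcal E^l_t-a|<1)\ge t^{-K}\exp(-K|a|^{1/2}).$$
*For $t\ge K$, $\mathbb E_Xe^{\lambda\mathcal E^l_t}=\infty$ for every $\lambda\ne0$. Under (S), for large $\tau$ and $|a|\le A\tau$,*
$$\mathbb P(|\varepsilon^l_\tau-a|<1)\ge\exp(-K_A\tau^{1/2}).$$
*Hence $\xi^l_\tau(p)=O(\tau^{-1/2})$ and $C_l=0$.*

*Proof.* On the orbit (3.2) we have $|\dot z|=1$, so
$$\tfrac12|v_2|^2=\tfrac12V^2+\tfrac18-\tfrac12V\dot z_x.$$
Since $v_{2,x}=V-\frac12\dot z_x$, the $k$-th collision transfers energy $V\mu_k$. Recall that $V>0$. With velocities multiplied by $s$, the first $n$ collisions give partial energy flux $s^2VF_n$.

The Proposition therefore holds for $\mathcal E^l_t$, with $s^2V|F_n|$ in place of $s|F_n|$. Slow preliminary flights again carry arbitrarily little flux, and in Step 4 we also make $ns^2\zeta$ small.

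For the first bound, take $n=\max(n_0,\lceil|a'|^{1/2}\rceil)$ and $s^2=|a'|/(V|F_n|)$. Again $s$ is of order $\sqrt n$, and we conclude as in Theorem 1(a).

In the proof of Theorem 1(b), the positive term becomes $c|\lambda|n^3/t^2$. This dominates for every $\lambda\ne0$.

Finally, (3.4) now holds for $|a|\le n^2$, because then $c/n\le s^2\le Kn$. The proof of Theorem 2 applies with $n=\lceil((A+B)\tau)^{1/2}\rceil$. ∎

## 5. Conclusions

### 5.1. Global fluctuation

With stochastic walls and initial law $\rho$, the total flux obeys an exact relation. This is the standard time reversal argument [4–6,19], which we recall for comparison.

Reverse time and reflect $x$, so that $(v_x,v_y)$ becomes $(v_x,-v_y)$. This preserves $h_\pm$ and reverses the total flux. By Liouville's theorem it also preserves the measure $dX_0\prod|v^{\rm out}_y|\,dv^{\rm out}$ on trajectories. With respect to this measure, the densities of a trajectory and of its reversal have logarithmic ratio
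$$\mathcal H(X_t)-\mathcal H(X_0)-\sum_{\text{wall collisions}}\big(h_\pm(v^{\rm out})-h_\pm(v^{\rm in})\big).$$
This is the sum of the jumps of $\mathcal H$ at timing events. It equals $2\beta uJ_t$ for shear flow and $(\beta_--\beta_+)\mathcal E_t$ for heat flow. For shear flow we obtain
$$\mathbb P_\rho(J_t\in da)=e^{2\beta ua}\,\mathbb P_\rho(-J_t\in da).$$
Together with (3.1), this determines the slope in this ensemble with no assumption on stationary states. It is $2\beta u$ at $l=1$ and zero for every $0<l<1$. For heat flow the two values are $\beta_--\beta_+$ and zero.

For deterministic walls, it was suggested in [6] that the slope diverges because the integrated flux autocorrelation vanishes. Theorem 3 shows that the relation fails whatever the value of that integral. Each wall pushes in only one direction, and the disks can store only a bounded momentum.

### 5.2. Local fluctuation

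Under (S), the positive slopes measured in [6] with stochastic walls are finite time effects. Our bounds do not conflict with those data, which involve a few hundred timing events. We have not estimated the time at which the decay of the slope becomes visible.

The sharp ends of the window play no role, in contrast with the vortices of [14]. The same proof works for any Lipschitz weight $w$ with nonzero Fourier coefficients of arbitrarily large odd order. It does use the periodic channel, the unbounded velocities, and the fact that the flux is measured across a line parallel to the walls.

Three questions are not settled here. We have not proved that the stationary state in (S) exists. We have no matching upper bounds, so the exponents $2/3$ and $1/2$ may not be optimal, although this cannot affect the value $C_l=0$. Finally, (1.1) remains open for the partial flux with deterministic walls, where the speeds are bounded.
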